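# The range of the K-th nearest neighbour walk: arbitrary labels and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basdevant, Coupier, Gouéré and Théret proved that the K-th nearest neighbour walk on a Poisson process, with i.i.d. labels bounded by $M$, visits a number of points with an exponential tail. We prove such a tail, with rate $e^{-CM}$, for every label sequence bounded by $M$ and every point process whose conditional intensity is bounded above and below. In the original model, for instance with uniform labels, we show that the optimal rate is $e^{-(\gamma_d+o(1))M}$ and that the walk visits $e^{(\gamma_d+o(1))M}$ points. For $d\ge2$ the constant $\gamma_d$ is given by a variational formula, and $\gamma_d\sim d\log(1+\sqrt2)$ as $d\to\infty$.

## 1. Introduction

Let $\chi$ be a simple point process on $\mathbb R^d$ and put $\omega=\chi\cup\{0\}$. For $x\in\omega$, let $v_j(x)$ be the $j$-th nearest neighbour of $x$ in $\omega$, and let $r_j(x)=|x-v_j(x)|$. Given positive integer *labels* $K_1,K_2,\dots$, independent of $\chi$, define
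$$X_0=0,\qquad X_{n+1}=v_{K_{n+1}}(X_n),\qquad V=\{X_n:n\ge0\}.$$
We write $\#$ for cardinality, $|E|$ for Lebesgue measure, and $B(x,r)$ for a closed ball.

### Previous results

Let $\chi$ be a homogeneous Poisson process. The range $V$ is a.s. finite when all labels equal $1$ (Häggström and Meester [2]), and when all labels equal any fixed integer (Le Stum [3]).

The best result I know is Theorem 1 of Basdevant, Coupier, Gouéré and Théret [1]. If the labels are i.i.d. with law $\mu$ and $M=\max\operatorname{supp}\mu<\infty$, then
$$P(\#V\ge k)\le C_1e^{-C_2k},\tag{1}$$
where $C_1,C_2$ depend on $d$, $M$ and $\mu(\{M\})$. The rate $C_2$ produced by their proof is at most $\mu(\{M\})(3M)^{-d(M+1)}$. It degenerates as $\mu(\{M\})\to0$, and it is superexponentially small in $M$. The true order of the rate is not determined in [1].

### New results

Say that $\chi$ satisfies (H) if there are $0<a\le b<\infty$ such that, for every measurable $\phi\ge0$,
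$$a\,E\!\int\phi(x,\chi)\,dx\ \le\ E\sum_{x\in\chi}\phi(x,\chi\setminus\{x\})\ \le\ b\,E\!\int\phi(x,\chi)\,dx.\tag{H}$$
This says that the Papangelou conditional intensity lies in $[a,b]$. It holds for Poisson and Cox processes with intensity function in $[a,b]$, and for the area-interaction process [8] at all parameter values. Neither stationarity nor mixing is assumed.

**Theorem 1.** *Let $d\ge1$ and assume (H). There is $C=C(d,b/a)$ such that, for every $M\ge1$ and every sequence of labels in $\{1,\dots,M\}$, deterministic or independent of $\chi$,*
$$P(\#V>k)\le2\exp\!\big(-e^{-CM}k\big)\qquad\text{for all }k\ge1.$$

The form $e^{-CM}$ cannot be improved, and in the model of [1] we identify the exponent.

Let $h(t)=t\log t-t+1$. A *profile* is an integrable function $f\ge0$ with $\int f>1$ such that the measure $f\,dx$ has compact support $A_f$. Put
$$r_f(x)=\inf\Big\{r:\int_{B(x,r)}f>1\Big\},\qquad U_f=\bigcup_{x\in A_f}B(x,r_f(x)),\qquad I(f)=\int_{U_f}h(f).$$
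Define $\gamma_d=\inf_fI(f)$ for $d\ge2$, and $\gamma_1=\log2$.

**Theorem 2.** *Let $\chi$ be a homogeneous Poisson process on $\mathbb R^d$, $d\ge1$, and let $\varepsilon>0$. There are $M_0$ and $n_0$, depending only on $d$ and $\varepsilon$, with the following property. If $M\ge M_0$ and the labels are i.i.d. with a law $\mu$ on $\{1,\dots,M\}$ such that $\mu_*=\min_{j\le M}\mu(\{j\})>0$, then for all integers $k\ge1$,*
$$\exp\!\big(-e^{-(\gamma_d-\varepsilon)M}k\big)\ \le\ P(\#V>k)\ \le\ 2\exp\!\big(-\mu_*^{\,n_0}e^{-(\gamma_d+\varepsilon)M}k\big).$$

Suppose $M\to\infty$ with $\log\mu_*=o(M)$, as for uniform labels. Then the best rate in (1) is $e^{-(\gamma_d+o(1))M}$. Since the bounds hold for all $k$, they also give
$$\frac{\log\#V}{M}\to\gamma_d\ \text{ in probability},\qquad\frac{\log E\#V}{M}\to\gamma_d.$$

**Theorem 3.** *We have $d\log2\le\gamma_d\le d\log3$ for all $d$, and $\gamma_d/d\to\log(1+\sqrt2)$ as $d\to\infty$.*

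I do not determine $\gamma_d$ in closed form for any fixed $d\ge2$.

Theorem 1 also controls unbounded labels. Suppose $M_n=\max_{i\le n}K_i\to\infty$. Apply the theorem to the labels $\min(K_i,M)$ and use Borel–Cantelli in $M$. This shows that a.s. $\#\{X_0,\dots,X_n\}\le e^{(C+1)M_n}$ for all large $n$. For example, i.i.d. labels with superexponential tails give a range of size $n^{o(1)}$ at time $n$.

### Methods and credit

Placing a trap when the walk first meets a good block, and counting blocks with lattice animals, is the scheme of [1]. It is related to the loop and shield conditions of [4]. The localisation and discretisation in Section 7 adapt the work of Balister, Bollobás, Sarkar and Walters [5, 6] on small components of the undirected planar nearest neighbour graph. The planar trap of cost $\log9$, and the use of isoperimetry to bound such costs, appear in [5, 7].

The main new ingredients are:

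- a funnel that leads any label sequence into a trap at cost $e^{-O(M)}$ (Section 4);
- a proof that nearly optimal traps can be entered at no further exponential cost (Lemma 6);
- a comparison based on the local lemma that gives the lower bound for all $k$ (Section 7).

## 2. Preliminaries

An *allowed step* is a step $x\to v_j(x)$ with $j\le M$. A *trap* is a finite nonempty subset of $\omega$ that is closed under allowed steps. Write
$$D_n=B(X_n,|X_{n+1}-X_n|),\qquad\Lambda_u=u+[0,1]^d\quad(u\in\mathbb Z^d).$$

Dilations do not change $\#V$. **We rescale so that (H) holds with $a=M$ and $b=\beta M$.** In the Poisson case the intensity is then $M$. Constants never depend on $M$, $k$ or the labels.

Iterating (H) gives the same inequalities, with $a^n$ and $b^n$, for sums over $n$-tuples of distinct points. If these points are restricted to a bounded Borel set $T$, the test function may be multiplied by any nonnegative function of $\chi\setminus T$. Hence the following hold conditionally on $\chi\setminus T$.

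- **(P1)** $\#(\chi\cap T)$ lies stochastically between Poisson variables of means $M|T|$ and $\beta M|T|$. Indeed, its probabilities satisfy $M|T|p_{n-1}\le np_n\le\beta M|T|p_{n-1}$, so the likelihood ratios are monotone.
- **(P2)** The expected number of tuples of distinct points in a set $E\subset T^n$ is at most $(\beta M)^n|E|$.
- **(P3)** If $E\subset T^n$ is symmetric, then with probability at least $e^{-\beta M|T|}M^n|E|/n!$ the set $\chi\cap T$ consists of exactly $n$ points forming a tuple in $E$. To see this, use the test function $\mathbf 1_E\mathbf 1\{\chi\cap T=\emptyset\}$ and (P1).

In particular, $\omega$ is a.s. infinite and has no ties between distances, so the walk is well defined.

Put $\lambda=2\sqrt d$. Given constants $R>\sqrt d$ and $L\ge R+2\lambda$, define for $u\in\mathbb Z^d$
$$T_u=\{y:|y-u|<R\},\qquad N_u=B(u,L).$$
When $u$ is fixed, call $t(y)=R-|y-u|$ the *depth* of $y$. This is a 1-Lipschitz function.

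Say that $u$ is *shielded* if every open ball of radius $\lambda$ inside $N_u\setminus T_u$ contains more than $M$ points of $\chi$. Each such ball contains a cube $z+[-1,1]^d$ with $z\in\mathbb Z^d$. By (P1), the conditional probability that $u$ is shielded, given $\chi\setminus N_u$, therefore tends to $1$ uniformly as $M\to\infty$.

**Lemma 4.** *Let $u$ be shielded, and let $y$ be a point of any configuration that contains $\omega\setminus T_u$. If $B(y,r_M(y))$, computed in that configuration, meets $T_u$, then $r_M(y)<t(y)+2\lambda$. In particular this ball lies in $B(u,R+2\lambda)\subset N_u$.*

*Proof.* Consider the open ball of radius $\lambda$ whose centre is at distance $R+\lambda$ from $u$ on a ray from $u$ through $y$. It contains more than $M$ points, so $r_M(y)<\lambda+|t(y)+\lambda|$. If $t(y)\le-\lambda$, this reads $r_M(y)<-t(y)=\operatorname{dist}(y,T_u)$, contrary to assumption. So $t(y)>-\lambda$, and the claim follows. ∎

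## 3. A criterion for exponential tails

For $|u|>L$ put
$$\tau_u=\inf\{n:D_n\cap T_u\ne\emptyset\},\qquad\mathcal F_{u,n}=\sigma(\chi\setminus T_u,K_1,\dots,K_{n+1}).$$
If $X_j\notin T_u$, then $D_j$ misses $T_u$ exactly when $B(X_j,\operatorname{dist}(X_j,T_u))$ contains at least $K_{j+1}$ other points. That ball is disjoint from $T_u$. By induction, $\{\tau_u=n\}\in\mathcal F_{u,n}$, and on this event $X_0,\dots,X_n$ are determined by $\mathcal F_{u,n}$.

**Lemma 5.** *There are $\alpha,c>0$, depending only on $d,\beta,L$, with the following property. Suppose that for each $|u|>L$ there is an event $G_u$, determined by $\chi\cap(N_u\setminus T_u)$, such that:*

*(A) $P(G_u^c\mid\chi\setminus N_u)\le\alpha$;*

*(B) for every $n$, on $G_u\cap\{\tau_u=n\}$ we have $D_n\subset N_u$ and*
$$P(D_i\subset N_u\text{ for all }i\ge n\mid\mathcal F_{u,n})\ge q,$$
*where $q\in(0,1]$. Then $P(\#V>k)\le2e^{-cqk/M}$ for all integers $k\ge1$.*

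*Proof.* Call $u$ good if $|u|>L$ and $G_u$ holds. Split $\mathbb Z^d$ into $\ell$ residue classes modulo an integer larger than $2L$. Within a class, the balls $N_u$ are disjoint.

Fix a class, and let $Z$ be the number of its good sites with $\tau_u<\infty$. These times are distinct by (B). So $\{Z\ge j\}$ is the disjoint union, over $(u,n)$, of the events

> $u$ is good, $\tau_u=n$, and exactly $j-1$ good sites $w$ of the class have $\tau_w<n$.

This event belongs to $\mathcal F_{u,n}$. If it occurs and $D_i\subset N_u$ for all $i\ge n$, then $Z=j$. Thus $P(Z=j)\ge qP(Z\ge j)$ for $j\ge1$, and
$$P(Z>x)\le e^{1-qx}\qquad(x\ge0).\tag{2}$$

An *animal* is a finite subset of $\mathbb Z^d$ that contains $0$ and is connected for $\ell^\infty$-adjacency. There are at most $\Delta^m$ animals of size $m$, where $\Delta=\Delta(d)$. The set $\mathcal E=\{u:\Lambda_u\cap\bigcup_nD_n\neq\emptyset\}$ is connected and contains $0$. Since $\Lambda_u\subset T_u$, we have $\tau_u<\infty$ for all $u\in\mathcal E$ with $|u|>L$.

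Put $\Theta=2\beta+1+\log\Delta$ and $m=\lfloor k/(\Theta M)\rfloor$, and assume first that $m\ge2\ell$.

If $\#V>k$ and $\#\mathcal E<m$, then the cubes of some animal of size $m$ contain at least $k$ points of $\chi$. By (P1) and the exponential Markov inequality, this has probability at most $\Delta^me^{2\beta Mm-k}\le e^{-m}$.

Next, in each animal of size $m$, fix a set of at least $m/\ell-1\ge m/(2\ell)$ sites that lie in one class and satisfy $|u|>L$. By (A), the probability that in some animal at least half of the chosen sites are not good is at most $(2\Delta)^m\alpha^{m/(4\ell)}$. This is at most $e^{-m}$ for small $\alpha$. Outside this event, $\#\mathcal E\ge m$ forces $Z>m/(4\ell)$ for some class. With (2), we obtain
$$P(\#V>k)\le2e^{-m}+\ell e^{1-qm/(4\ell)}\le C'e^{-c'qk/M}.$$
Enlarging $C'\ge2$ covers the case $m<2\ell$. Finally, $\min(1,y)\le y^{1/\log_2C'}$ reduces the prefactor to $2$. ∎

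## 4. Proof of Theorem 1

By conditioning, we may take the labels to be deterministic. We may assume that $M$ is large, at the price of increasing $C$. We may also assume that infinitely many labels are at least $2$. Indeed, it suffices to bound $P(\#\{X_0,\dots,X_n\}>k)$ for each $n$, and later labels do not affect this probability.

Set
$$R=20+2\lambda,\qquad L=R+2\lambda,\qquad\eta=M^{-4},\qquad\delta_i=M^{-10(i+1)}\quad(i\ge0).$$
Note that $\sum_i\delta_i\le\eta/10$. Write $\chi_u=\chi\cap(N_u\setminus T_u)$. Let $G_u$ be the event that:

- $u$ is shielded and $\#\chi_u\le M^2$;
- for each $x\in\chi_u$, the numbers $\operatorname{dist}(x,T_u)$ and $|x-y|$, for $y\in\chi_u$ including $y=x$, are pairwise at least $\eta$ apart.

By (P2), the second condition fails with conditional probability $O(M^3\eta)$. Together with (P1), this gives (A) for large $M$.

We prove (B) with $q=e^{-O(M)}$. Condition on $\mathcal F_{u,n}$ and assume $G_u\cap\{\tau_u=n\}$. By Lemma 4, $D_n\subset N_u$. By the same lemma, it is enough to exhibit sufficiently many configurations in $T_u$ for which $X_i\in T_u$ for all $i>n$.

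### Step 1: shortening the labels

Put $w_0=K_{n+1}$. From the end of each maximal run of 1's in $K_{n+2},K_{n+3},\dots$, delete an even number of terms so that one or two remain. Call the resulting sequence $w_1,w_2,\dots$. Among any three consecutive terms of this sequence, one is at least $2$.

### Step 2: the funnel

We insert points one at a time, each almost as far towards $u$ as the current label permits.

Put $y_0=X_n$ and $\nu(y)=(u-y)/|u-y|$. Given $y_1,\dots,y_i\in T_u$, put $\xi_i=(\omega\setminus T_u)\cup\{y_1,\dots,y_i\}$. We maintain the following property, which holds for $i=0$ by $G_u$:

> $(S_i)$ The distances from $y_i$ to the points of $\xi_i\cap N_u$, including $y_i$ itself, are pairwise at least $\delta_i$ apart.

Let $\rho_i$ be the distance from $y_i$ to its $w_i$-th neighbour in $\xi_i$. The ball $B(y_i,\rho_i)$ meets $T_u$; for $i=0$ this is because it contains $D_n$. By Lemma 4, it lies in $N_u$ and $\rho_i<t(y_i)+2\lambda$.

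Let $Y_i$ be the set of points
$$y_{i+1}\in B\big(y_i+(\rho_i-\delta_i/2)\nu(y_i),\ \delta_i/4\big)\tag{3}$$
for which $(S_{i+1})$ holds, and choose any $y_{i+1}\in Y_i$. Put $s_1=t(y_1)$ and $s_i=t(y_i)-t(y_{i-1})$ for $i\ge2$. Stop at the first index $m\ge1$ with $s_m\ge1$.

We check by induction that this construction is well defined. Suppose $t(y_i)\le9$, which is true for $i=0$. Then $\rho_i<|y_i-u|$, so every point of the ball (3) satisfies
$$\rho_i-\delta_i<t(y_{i+1})-t(y_i)\le|y_{i+1}-y_i|<\rho_i.\tag{4}$$

By $G_u$ we have $\rho_0\ge\operatorname{dist}(y_0,T_u)+\eta$, and so $s_1\ge\eta-\delta_0$. For $i\ge1$, every other point of $\xi_i$ has depth at most $t(y_i)-s_i$. For $i\ge2$, all of them except $y_{i-1}$ have depth at most $t(y_i)-s_i-s_{i-1}$. These facts bound $\rho_i$ from below, and (4) gives
$$s_{i+1}\ge s_i-\delta_i\quad(i\ge1),\qquad s_{i+1}\ge s_i+s_{i-1}-\delta_i\quad(i\ge2,\ w_i\ge2).\tag{5}$$

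Put $\sigma_i=s_i-\sum_{j\ge i}\delta_j$. By (5) and Step 1,
$$\sigma_1\ge0.9\eta,\qquad\sigma_{i+1}\ge\sigma_i,\qquad\sigma_{i+4}\ge2\sigma_i.$$
So all $s_i$ are at least $0.9\eta$. Moreover, as long as $s_i<1$,
$$i=O(\log M),\qquad t(y_i)=\sum_{j\le i}s_j\le8\sigma_i+\sum_jj\delta_j\le9.$$
This maintains the assumption on the depth.

It remains to bound $|Y_i|$ from below. Distinct points $z,z'$ of $\xi_i\cap N_u$ are at least $0.9\eta$ apart, and every $y$ in the ball (3) is at least $0.9\eta$ from all of them. If $\big||y-z|-|y-z'|\big|<\delta_{i+1}$, then $y$ lies within $4L\delta_{i+1}/\eta$ of the hyperplane bisecting $z$ and $z'$. There are $O(M^4)$ pairs. The fraction of the ball (3) on which $(S_{i+1})$ fails is therefore
$$O\big(M^4\delta_{i+1}/(\eta\delta_i)\big)=O(M^{-2}).$$
So $Y_i$ fills at least half of that ball.

Altogether, for all choices of the points,
$$m=O(\log M),\qquad|Y_i|\ge e^{-O(\log^2M)},\qquad t(y_m)\le18+2\lambda=R-2.\tag{6}$$

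Complete the configuration with any $M$ points in $W=B(y_m+\nu(y_m)/4,\,1/8)$, and put no other points in $T_u$.

### Step 3: the walk follows the funnel

The points in $W$, together with $y_m$, form a set of $M+1$ points of diameter at most $3/8$. Their depths exceed those of all other points by at least $s_m\ge1$. So they form a trap.

Let $i<m$. By (4) and $(S_i)$, the point $y_{i+1}$ is the $w_i$-th neighbour of $y_i$ in $\xi_{i+1}$. Every point added later has depth at least $t(y_{i+1})+0.9\eta$, and so by (4) lies outside $B(y_i,\rho_i)$. Hence, in the final configuration,
$$v_{w_i}(y_i)=y_{i+1}\qquad(0\le i<m).$$

We must also account for the deleted labels. Suppose a shortened run ends at $i\ge1$, so that $w_i=1$ and $w_{i+1}\ge2$, and suppose $i+1<m$. By (4), $|y_{i+1}-y_i|<s_{i+1}+\delta_i$. By (5), every point other than $y_i$ and $y_{i+1}$ differs in depth from $y_{i+1}$ by at least
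$$\min(s_{i+1}+s_i,\ s_{i+2})\ge s_{i+1}+s_i-\delta_{i+1}>s_{i+1}+\delta_i.$$
Thus $y_i$ and $y_{i+1}$ are mutual nearest neighbours. The deleted 1's, which are even in number, take the walk from $y_{i+1}$ back to $y_{i+1}$.

So the walk with the original labels reaches the trap, and it stays in $T_u$ at all times after $n$.

### Step 4: the probability of the construction

Let $E_m$ be the set of sequences $(y_1,\dots,y_m)$ for which the construction stops at $m$. Choosing each $y_{i+1}$ uniformly in $Y_i$ gives
$$1=\sum_m\int_{E_m}\prod_{i<m}|Y_i|^{-1}\,dy.$$
By (6), $\sum_m|E_m|\ge e^{-O(\log^3M)}$. The final configuration determines $m$, and it determines $y_1,\dots,y_m$ by their depths. So (P3) bounds the conditional probability of these configurations from below by
$$e^{-\beta M|T_u|}\sum_mM^{m+M}|E_m|\frac{|B(0,1/8)|^M}{M!}\ \ge\ e^{-O(M)}.$$
This proves (B), and Lemma 5 gives Theorem 1. ∎

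## 5. The variational problem

In Sections 5–7 we assume $d\ge2$.

For a profile $f$, write $A=A_f$ and $U=U_f$. The function $r_f$ is positive and 1-Lipschitz, each ball $B(x,r_f(x))$ has $f$-mass $1$, and $U$ is compact. Since $h(0)=1$,
$$I(f)=|U\setminus A|+\int_Ah(f).$$

We use three standard inequalities. The first is elementary:
$$\theta t\le h(t)+e^\theta-1\qquad(t,\theta\ge0).\tag{7}$$
The second follows from Jensen's inequality:
$$\int_Eh(f)\ge|E|-1-\log|E|\quad\text{if }\int_Ef=1,\text{ or if }\int_Ef\ge1\ge|E|.\tag{8}$$
The third is the Brunn–Minkowski inequality. For a nonempty compact set $E$ and an open or closed ball $B$ centred at $0$,
$$|(E+B)\setminus E|\ge\big(|E|^{1/d}+|B|^{1/d}\big)^d-|E|.\tag{9}$$
The right side of (9) is increasing in both $|E|$ and $|B|$.

Let $\kappa$ be the radius of a ball of volume $1$. This is the typical value of $r_M$. The next lemma says that the empty region around a cheap trap can be crossed by steps shorter than $\kappa$.

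**Lemma 6.** *Suppose $I(f)<d(\log2+\frac12)$, and let $z_0$ lie outside a ball containing $U$. Then there are $z_1,\dots,z_l$ with $z_l\in A$, and with $z_i\notin U$ and $|z_{i+1}-z_i|<\kappa$ for all $i<l$.*

*Proof.* Let $W$ be the set of points reachable from $z_0$ by chains in $U^c$ with steps shorter than $\kappa$. It contains the complement of a ball, so $E=\{z:\operatorname{dist}(z,W)\ge\kappa\}$ is compact. Suppose the conclusion fails. Then $A\subset E$.

Take $z\notin E$ with $\operatorname{dist}(z,E)<\kappa$. Then $z\notin W$, although $\operatorname{dist}(z,W)<\kappa$. Hence $z\in U\setminus A$. With $t=|A|^{1/d}$, inequality (9) gives
$$|U\setminus A|\ge(1+t)^d-t^d.$$

If $t\ge1$, then $I(f)\ge2^d-1\ge3d/2$. If $t<1$, then (8) and $\log(2t)\le2t-1$ give
$$I(f)\ge(1+t)^d-1-d\log t\ge d\Big(t+\frac{t^2}2-\log t\Big)\ge d\Big(\log2+\frac12+\frac{(1-t)^2}2\Big).$$
Both cases contradict the hypothesis. ∎

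### Proof of Theorem 3

The case $d=1$ is trivial. In this proof only, we measure lengths in units of $\kappa$, so that the ball $B_r=B(0,r)$ has volume $r^d$.

**Upper bounds.** Take $f=(1+\varepsilon)\rho^{-d}\mathbf 1_{B_\rho}$. Whenever $|U|\le1$,
$$I(f)\le(1+\varepsilon)\log\big((1+\varepsilon)\rho^{-d}\big).$$
We always have $r_f\le2\rho$ on $A$, so we may take $\rho=1/3$. Letting $\varepsilon\to0$ gives $\gamma_d\le d\log3$.

Now let $x\in B_\rho$ and let $Y$ be uniform in $B_\rho$. Then $|x-Y|^2\le2\rho^2-2x\cdot Y$ and $E(x\cdot Y)^2\le\rho^4/d$. By Chebyshev's inequality, $r_f\le(\sqrt2+\varepsilon)\rho$ on $A$ when $d$ is large. We may then take $\rho=(1+\sqrt2+\varepsilon)^{-1}$. Hence $\limsup\gamma_d/d\le\log(1+\sqrt2)$.

**Lower bound for all $d$.** Let $r_0=\min_Ar_f$, attained at $x_0$, and put $y=|A\cap B(x_0,r_0)|$. Then $y\le\min(|A|,r_0^d)$ and $U\supset A+B_{r_0}$. By (8) and (9),
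$$I(f)\ge(2^d-1)y+(y-1-\log y)=2^dy-1-\log y\ge d\log2.$$

**Lower bound for large $d$.** We may assume $I(f)\le2d$. Applying (8) to $B(x_0,r_0)$ gives $r_0\ge e^{-3}$. By (9), $2d\ge dr_0|A|^{1-1/d}$, so $|A|$ is bounded by an absolute constant. Using (7) as well, we get
$$|U|\le Cd,\qquad\int f\le Cd,$$
for an absolute constant $C\ge1$.

Fix $\varepsilon\in(0,1)$ and $\theta\in(\sqrt2-1,1)$, and choose $s$ with $1-\theta<s<\sqrt2\,\theta$. Put $g=f\mathbf 1\{f\le\theta^{-d}\}$. We claim that $\int(f-g)\ge1-\varepsilon$ once $d\ge d_0(\varepsilon,\theta,s)$.

Suppose not. Then $\int_{B(x,r_f(x))}g\ge\varepsilon$ for every $x\in A$. Let $E=\{x\in A:r_f(x)\ge s\}$. If $E$ is nonempty, then $E+B_s\subset U$, so (9) gives
$$|E|^{1/d}\le(Cd)^{1/d}-s\ \longrightarrow\ 1-s<\theta.$$
Hence $\int_Eg\le\theta^{-d}|E|\to0$. Integrating over $x\in A\setminus E$, we find for large $d$ that
$$J:=\iint g(x)g(y)\mathbf 1\{|x-y|\le s\}\,dx\,dy\ge\varepsilon^2/2.$$

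Riesz's rearrangement inequality [10, Theorem 3.7] says that $J$ does not decrease when $g$ is replaced by its symmetric decreasing rearrangement $g^*$. Put $\rho=\theta(Cd)^{1/d}$. Since $g^*\le\theta^{-d}$ and $\int g^*\le\theta^{-d}|B_\rho|$, we have $\int g^*\psi\le\theta^{-d}\int_{B_\rho}\psi$ for every symmetric decreasing $\psi\ge0$. Convolutions of symmetric decreasing functions are symmetric decreasing, so we can apply this in each variable:
$$J\le\theta^{-2d}\,\big|\{(x,y)\in B_\rho\times B_\rho:|x-y|\le s\}\big|.$$

Substitute $z=x-y$ and $w=(x+y)/2$. The Jacobian is $1$, and $|w|^2\le\rho^2-|z|^2/4$. Since $t^2(\rho^2-t^2/4)$ increases on $[0,\sqrt2\rho]$,
$$J\le\theta^{-2d}\int_0^sd\,t^{d-1}\Big(\rho^2-\frac{t^2}4\Big)^{d/2}dt\le\theta^{-2d}\,d\,s\rho\,\Big[s^2\Big(\rho^2-\frac{s^2}4\Big)\Big]^{(d-1)/2}.$$
This tends to $0$, because $\rho\to\theta$ and $s^2(\theta^2-s^2/4)=\theta^4-(\theta^2-s^2/2)^2<\theta^4$. The contradiction proves the claim.

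Since $h(f)\ge f(\log f-1)$, the claim gives $I(f)\ge(1-\varepsilon)(d\log(1/\theta)-1)$ for large $d$. Letting $\varepsilon\downarrow0$ and $\theta\downarrow\sqrt2-1=(1+\sqrt2)^{-1}$ finishes the proof. ∎

## 6. The upper bound in Theorem 2

Now $\chi$ is Poisson of intensity $M$. Partition $\mathbb R^d$ into *cells*, the cubes of the grid $(12d)^{-1}\mathbb Z^d$. Cells have diameter at most $1/12$. Call a set $E$ *typical* if
$$\tfrac12M|E|\le\#(\omega\cap E)\le2M|E|.$$

**Lemma 7.** *Let $Z$ be bounded and connected, and suppose that all cells contained in its 1-neighbourhood are typical. Then any point of $\omega\cap Z$ can be joined to any other by allowed steps of length at most $1/6$, through cells meeting $Z$. The number of steps is at most the number of such cells.*

*Proof.* Every cell meeting $Z$ contains a point of $\omega$. If $x$ is such a point, then $B(x,1/6)$ is covered by typical cells inside $B(x,1/4)$. It therefore contains at most $2M\cdot2^{-d}\le M$ points. So every step from $x$ to a point in the same cell or a touching cell is allowed. The cells meeting $Z$ form a connected family, which gives the path. ∎

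**Choice of constants.** Since $\gamma_d\le d\log3<d(\log2+\frac12)$, we can fix a profile $f$ with $I(f)<\gamma_d+\varepsilon/4$ to which Lemma 6 applies. Choose $R_0$ with $U\subset B(0,R_0)$. Take a chain $z_0,\dots,z_l$ as in Lemma 6, with $|z_0|=R_0+4$.

Let $U^\delta$ be the closed $\delta$-neighbourhood of $U$, and put $\kappa'=\max_i|z_{i+1}-z_i|+2\delta$. Fix $\delta\in(0,1)$ so small that
$$|U^\delta\setminus U|<\varepsilon/4,\qquad\kappa'+\delta<\kappa,\qquad B(z_i,\delta)\cap U^\delta=\emptyset\quad(i<l).$$
Put $R=\max_i|z_i|+\kappa+2\lambda$ and $L=R+2\lambda+1$.

Let $G_u$ be the event that $u$ is shielded and that the intersection of every cell with $N_u\setminus T_u$ is typical. Condition (A) of Lemma 5 holds for large $M$.

**Planting the trap.** Fix $u$ with $|u|>L$, and use coordinates centred at $u$. Let $\Gamma$ be the following event for $\chi\cap T_u$.

- (a) There are no points in $U^\delta\setminus A$, and $B(x,r_f(x)+\delta)$ contains more than $M$ points for every $x\in A$.
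- (b) Each $B(z_i,\delta)$ contains a point $x_i$, and each $B(z_i,\kappa'+\delta)\setminus A$ contains at most $M$ points.
- (c) The intersection of every cell with $T_u\setminus B(0,R_0+1)$ is typical.

Let $\tilde P$ be the Poisson law on $T_u$ with intensity $Mf$ on $U^\delta$ and $M$ elsewhere. The law of large numbers gives $\tilde P(\Gamma)\to1$ as $M\to\infty$. For (c) this is immediate.

For (a), take a finite $\delta/4$-net of $A$. For each point $x'$ of the net, $B(x',r_f(x')+\delta/2)$ has $f$-mass greater than $1$. This ball lies in $B(x,r_f(x)+\delta)$ whenever $|x-x'|\le\delta/4$.

For (b), each $B(z_i,\delta)$ has mean count a positive multiple of $M$. The intensity off $A$ is at most $M$, and $|B(z_i,\kappa'+\delta)|<1$.

The relative entropy of $\tilde P$ with respect to the original law is
$$H=M\int_{U^\delta}h(f)\le(\gamma_d+\varepsilon/2)M.$$
The standard entropy inequality $\tilde P(\Gamma)\log(1/P(\Gamma))\le H+\log2$ now gives, for large $M$,
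$$P(\Gamma)\ge e^{-(\gamma_d+3\varepsilon/4)M}.\tag{10}$$

**Entering the trap.** Suppose that $G_u\cap\{\tau_u=n\}\cap\Gamma$ occurs. By (a), $S=\chi\cap A$ is a trap, and $B(x,r_M(x))\subset U^\delta$ for all $x\in S$.

By Lemma 4, $D_n$ has radius less than $2\lambda$ and lies in $B(0,R+2\lambda)$. This holds whether or not $\Gamma$ occurs. Hence both $X_{n+1}$ and $x_0$ lie in the connected annulus
$$Z=\{y:R_0+3\le|y|\le R+2\lambda\}.$$
By $G_u$ and (c), Lemma 7 gives a path of allowed steps from $X_{n+1}$ to $x_0$.

Suppose the path has reached $x_i$ with $i<l$. If $r_M(x_i)\ge\kappa'$, it can be continued to $x_{i+1}$. Otherwise the $M+1$ points of $B(x_i,r_M(x_i))$ lie in $B(z_i,\kappa'+\delta)$. By (b), one of them belongs to $S$, and the path can step there. Finally, $x_l\in S$ by (a).

So $S$ can be reached from $X_{n+1}$ in at most $n_0=n_0(d,\varepsilon)$ allowed steps, and the balls of all these steps lie in $N_u$. Given $\chi$ and $K_1,\dots,K_{n+1}$, the next labels follow this path with probability at least $\mu_*^{n_0}$.

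The event $\Gamma$ is independent of $\mathcal F_{u,n}$. By (10), condition (B) holds with $q=\mu_*^{n_0}e^{-(\gamma_d+3\varepsilon/4)M}$. Lemma 5 gives the upper bound, since $c/M\ge e^{-\varepsilon M/4}$ for large $M$. ∎

## 7. The lower bound in Theorem 2

We may assume $\varepsilon<\gamma_d$. Say that a cube $Q$ *holds a trap* if there is a trap $S$ with $B(s,r_M(s))\subset Q$ for all $s\in S$. This event is determined by $\omega\cap Q$.

**Lemma 8.** *Fix $L$ and $\varepsilon'\in(0,\gamma_d)$. For large $M$, each cube $Q$ of side $2L$ holds a trap with probability at most $e^{-(\gamma_d-\varepsilon')M}$.*

*Proof.* Partition $Q$ into equal subcubes of diameter $\delta\le1$. On each subcube $Q'$ put $g=\#(\omega\cap Q')/(M|Q'|)$, and put $g=0$ outside $Q$. Let $J(g)=\int_Qh(g)$. We first show that, for small $\delta$ independent of $M$,
$$Q\text{ holds a trap}\ \Longrightarrow\ J(g)\ge\gamma_d-\varepsilon'/2.\tag{11}$$

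We may assume $J(g)\le\gamma_d$. By (7), $\int_Eg\le(\gamma_d+e^\theta|E|)/\theta$ for all $E$ and all $\theta>0$. In particular, $\int g\le\gamma_d+e|Q|$. Moreover, given $\eta\in(0,1)$, we can choose $\delta$ so small that every spherical shell of width at most $4\delta$ centred in $\overline Q$ has $g$-mass less than $\eta$. This includes balls of radius at most $4\delta$.

Let $S$ be the trap and put $c=1/(1-\eta)$. Let $f=cg$ on the subcubes meeting $S$, and $f=0$ elsewhere. Take $x$ in the support of $f$. Choose $s\in S$ with $|x-s|\le\delta$, and put $r=r_M(s)$.

All subcubes meeting $B(s,r)$ lie in $B(x,r+2\delta)$, so the latter ball has $g$-mass greater than $1$. Hence $r>2\delta$, and $B(x,r-2\delta)$ has $g$-mass greater than $1-\eta$.

The subcubes meeting $B(x,r-2\delta)$ lie in $B(s,r)$, so they contain no points outside $S$. Therefore $f=cg$ on $B(x,r-2\delta)$.

It follows that $f$ is a profile, that $r_f(x)\le r-2\delta$, and that $f=cg$ on $U_f\subset Q$. Since $h(ct)\le ch(t)+(c\log c)t$,
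$$\gamma_d\le I(f)\le cJ(g)+(c\log c)(\gamma_d+e|Q|).$$
For small $\eta$ this proves (11).

Now $MJ(g)$ is a sum of a fixed number of independent variables $W(N)=m\,h(N/m)$. Here $m=M|Q'|$ and $N=\#(\omega\cap Q')$. If $N$ is Poisson with mean $m$, Chernoff's bounds give $P(W(N)\ge x)\le2e^{-x}$. So $Ee^{\theta W(N)}$ is bounded uniformly in $m$ for each $\theta<1$.

At most one subcube contains the extra point $0$. The same conclusion holds for it when $m\ge1$, because
$$Ee^{\theta W(N+1)}=E\big[(N/m)e^{\theta W(N)}\big]$$
for Poisson $N$, and $N/m\le W(N)+2$ by (7). The lemma follows from (11) and Markov's inequality, with $\theta$ close to $1$. ∎

**Local bad events.** For large $M$, the cells fail to be typical independently, each with probability at most $e^{-c_dM}$, where $c_d>0$. Choose an integer $j_0$ with $j_0c_d>\gamma_d$. Put $w=10\sqrt d$, and choose an integer $L\ge(j_0+1)w$.

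Let $Q_u=u+[-L,L)^d$. Let $F_u$ be the event that $Q_u$ holds a trap or contains at least $j_0$ cells that are not typical. By Lemma 8, for large $M$,
$$P(F_u)\le p:=e^{-(\gamma_d-\varepsilon/2)M}.$$

**Lemma 9.** *Suppose that $F_u$ does not occur and $x\in\omega\cap\Lambda_u$. Then $r_M(x)\le2L$, and $x$ does not maximise the first coordinate in any trap.*

*Proof.* For some $1\le j\le j_0$, all cells contained in the shell $\{jw<|y-u|<(j+1)w\}$ are typical. This shell contains a lattice cube of side $2$, and hence at least $2^{d-1}M>M$ points. So $r_M(x)\le2L$.

Let $Z=\{jw+2\le|y-u|\le(j+1)w-2\}$ and $\rho=(j+\frac12)w$. The annulus $Z$ extends more than $5$ to either side of the sphere $\{|y-u|=\rho\}$, and every unit ball in $Z$ contains a point of $\omega$.

Suppose $x$ maximises the first coordinate in a trap $S$. Some point of $\omega\cap Z$ has a larger first coordinate than $x$. By Lemma 7, $S\cap Z=\emptyset$.

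Let $S'=\{y\in S:|y-u|<\rho\}$, which contains $x$. Suppose that $B(y,r_M(y))$ reached the sphere at a point $z$, for some $y\in S'$. It would then contain the unit ball centred on the segment $[y,z]$ at distance $1$ from $z$. That ball lies in $Z$, so $S$ would meet $Z$, which is impossible.

Hence $S'$ is a trap held by $Q_u$, a contradiction. ∎

**From local events to the walk.** We use the Lovász local lemma [9] in the following form. Suppose that finitely many events each have probability at most $p$, and that each is independent of the family of all but at most $D\ge1$ of the others. If $4pD\le1$, then each event has conditional probability at most $2p$ given that any subfamily of the others does not occur. This applies to the events $F_u$ for large $M$, with $D=(4L)^d$.

Fix $k\ge1$, and put
$$\mathcal U=\{u\in\mathbb Z^d:|u|\le2Lk+\sqrt d\},\qquad\Omega=\bigcap_{u\in\mathcal U}F_u^c.$$
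Then $P(\Omega)>0$.

On $\Omega$, induction and Lemma 9 show that the first $k$ distinct points visited (or all of them, if there are fewer) lie in $B(0,2Lk)$ and have $r_M\le2L$. Since $\mu_*>0$, a finite range a.s. contains a trap, namely the set of points visited infinitely often. So Lemma 9 gives $\#V>k$ a.s. on $\Omega$.

The event $\Omega$ is too unlikely to be used directly. We keep only its cost near the trajectory.

Let $\zeta$ be the first time at which $k+1$ distinct points have been visited. Let $\mathcal H$ be the union of the cubes $\Lambda_u$ that meet $D_0\cup\dots\cup D_{\zeta-1}$. On $\Omega$, these balls have at most $k$ distinct centres and radii at most $2L$. Hence $\mathcal H$ meets at most $C'k$ of the cubes $Q_u$, where $C'=C'(d,L)$.

Let $H$ be a deterministic union of unit cubes that meets at most $C'k$ of the $Q_u$. Put
$$\Omega_H=\bigcap_{u\in\mathcal U,\ Q_u\cap H=\emptyset}F_u^c.$$
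The local lemma gives $P(\Omega)\ge(1-2p)^{C'k}P(\Omega_H)$. The event $\{\zeta<\infty,\ \mathcal H=H\}$ is determined by the labels and $\chi\cap H$, so it is independent of $\Omega_H$. Summing over all such $H$,
$$P(\Omega)\le\sum_HP(\zeta<\infty,\ \mathcal H=H)\,P(\Omega_H)\le P(\#V>k)\,(1-2p)^{-C'k}P(\Omega).$$
Therefore, for large $M$ and all $k$,
$$P(\#V>k)\ge(1-2p)^{C'k}\ge\exp\!\big(-e^{-(\gamma_d-\varepsilon)M}k\big).$$
This proves Theorem 2 for $d\ge2$. ∎

## 8. Theorem 2 in dimension one

List $\omega$ in increasing order as $(x_i)_{i\in\mathbb Z}$, with $x_0=0$. The gaps are i.i.d. exponential, so the event
$$R_i=\{x_{i+1}-x_i>x_i-x_{i-M}\}$$
has probability $2^{-M}$. It occurs exactly when the $M$ nearest neighbours of $x_i$ all lie to its left. When it occurs, no allowed step leads from $(-\infty,x_i]$ to $(x_i,\infty)$.

If $\#V>k$, the walk visits some $x_j$ with $|j|\ge k/2$. The events $R_i$ with $i\in(M+1)\mathbb Z$ are independent. By reflection symmetry,
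$$P(\#V>k)\le2\exp\!\Big(-\frac{2^{-M}k}{2(M+1)}\Big).$$

If $\#V\le k$, then $V$ a.s. contains a trap. Its rightmost point $x_i$ satisfies $|i|<Mk$, and $R_i$ occurs. The local lemma, with $D=2M$, gives for large $M$
$$P(\#V>k)\ge(1-2^{1-M})^{2Mk}.$$
These two bounds prove Theorem 2 with $\gamma_1=\log2$. ∎
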